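\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{paralist}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16.5cm, 24.2cm}, centering]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\mac}{\mathcal{C}}
\newcommand{\oo}{\otimes}
\newcommand{\low}[2]{{#1}_{({#2})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\huge Topological invariance of categorical\\[.5ex] quantum double models via duality}

\vspace{1.5em}

{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hirmer and Meusburger that the protected object of an involutive Hopf monoid and a ribbon graph is an invariant of the associated closed surface. We compare the models for different graphs by an equivalence relation that is defined without limits or colimits and is unchanged by passing to the opposite category. Poincar\'e duality then turns every statement about faces into one about vertices. What remains are a few one-line identities for the vertex actions. The proof uses no contraction morphisms, no Yetter-Drinfeld condition and no computation with a coaction.
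\end{abstract}

\section{Introduction}

Kitaev's quantum double model \cite{Ki} attaches a vector space, its ground state, to a finite group and a graph on a closed oriented surface. Buerschaper, Mombelli, Christandl and Aguado \cite{BMCA} extended it to finite-dimensional $C^*$-Hopf algebras. In these models the ground state is the image of a projector built from Haar integrals, and its dimension does not depend on the graph.

Meusburger and Vo\ss\ \cite{MV} found a substitute for this projector that makes sense for Hopf monoids in symmetric monoidal categories. Vertices give actions and faces give coactions on a tensor power of the Hopf monoid, and one takes the image of the equaliser of the coactions in the coequaliser of the actions. Hirmer and Meusburger \cite{HM} call this image the protected object. For a group $G$ and a connected surface $\Sigma$ it is the set $\mathrm{Hom}(\pi_1(\Sigma),G)/G$. Their main result \cite[Th.~5.21]{HM} is the following theorem, of which this article gives a simpler proof.

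\begin{theorem*} (Theorem \ref{th:main}) Let $H$ be an involutive Hopf monoid in a complete and finitely cocomplete symmetric monoidal category $\mac$. Ciliated ribbon graphs with homeomorphic surfaces have isomorphic protected objects.
\end{theorem*}

The graphs may be disconnected and may have loops and isolated vertices. The tensor product of $\mac$ is not required to preserve any limits or colimits.

The proof in \cite{HM} reduces a graph to a standard one by edge reversals, slides, contractions and loop deletions. It takes the properties of slides from \cite{MV}. Most of its work goes into contractions (Lemmas 5.11 to 5.14 and Proposition 5.15 there) and loop deletions (Lemma 5.18 and Proposition 5.19). Each of these is followed separately through the actions, the coactions, the (co)equalisers for subsets of vertices and faces, and the images. Halbig and Kr\"ahmer \cite{HK} later proved a related theorem for finite-dimensional Hopf algebras over a field with a pair in involution, using Yetter-Drinfeld modules and bitensor products. Their setting allows $S^2\neq 1_H$, but not general monoidal categories.

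We also reduce to a standard graph, but we let duality do most of the work. Replacing $\mac$ by $\mac^{op}$ and a graph by its Poincar\'e dual exchanges vertex actions and face coactions. This cannot be applied to the protected object itself, because images turn into coimages, as noted in \cite[Rem.~2.9]{MV} and \cite[Sec.~2.2]{HM}. We therefore prove a stronger statement that is self-dual: the models for the two graphs are \emph{equivalent} in the sense of Definition \ref{def:equiv}. The dual of a slide is a slide, and the dual of deleting a leaf is deleting an isolated loop. Since these transformations suffice, only vertex actions ever have to be examined. The contraction morphisms disappear, and limits, colimits and images enter once, in Lemma \ref{lem:image}.

Several ingredients are not new. The duality is a categorical form of the electric-magnetic duality of Buerschaper, Christandl, Kong and Aguado \cite{BCKA}. Ribbon graphs are classically described by permutations \cite{LZ}, and this description was applied to Kitaev models by Szlach\'anyi \cite{Sz} and in \cite{HK}. The slide morphism is due to \cite{MV}. The use of the unit and counit to insert and delete edges and the computation that moves a cilium are taken from \cite{HM}. Our equivalences generalise the pairs of maps in \cite{BMCA} that are mutually inverse on ground states, and they are a variant of isomorphisms in the Freyd completion of a category, see Grandis \cite{Gr}. What this article adds is the self-dual form of the invariance statement and the resulting reduction to vertices. No result of these works is assumed.

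Section \ref{sec:alg} introduces equivalences and shows that they preserve biinvariants. Section \ref{sec:ribbon} treats the graph transformations, their duals and the standard graph. Section \ref{sec:model} recalls the model of \cite{HM}, and Section \ref{sec:indep} proves the theorem.

\section{Algebraic background}
\label{sec:alg}

\subsection{Involutive Hopf monoids}

Let $\mac$ be a symmetric monoidal category and $H=(H,m,\eta,\Delta,\epsilon,S)$ a Hopf monoid in $\mac$ that is {\bf involutive}: $S\circ S=1_H$. Coherence isomorphisms are omitted, and composites are often written by juxtaposition. We use Sweedler notation $\Delta(h)=\low h1\oo\low h2$ and write $1$ for $\eta$. The variables in a formula label the inputs of a string diagram, so every such formula is an identity between morphisms of $\mac$. The antipode reverses products and coproducts, preserves $\eta$ and $\epsilon$, and satisfies
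\begin{align}\label{eq:antipode}
S(\low h1)\low h2=\low h1S(\low h2)=S(\low h2)\low h1=\low h2S(\low h1)=\epsilon(h)1.
\end{align}
Here the third and fourth expressions arise from the first two by applying $S$.

Reversing all arrows gives an involutive Hopf monoid $H^*$ in $\mac^{op}$ with multiplication $\Delta$, unit $\epsilon$, comultiplication $m$, counit $\eta$ and antipode $S$.

\subsection{(Co)invariants and equivalences}

\begin{definition}\label{def:system}
A {\bf system} over $H$ is an object $M$ with finite families of $H$-module structures $\rhd_v:H\oo M\to M$, $v\in V$, and $H$-comodule structures $\delta_f:M\to H\oo M$, $f\in F$.
\begin{compactenum}
\item A morphism $p$ with source $M$ is {\bf invariant} if $p\circ\rhd_v=\epsilon\oo p$ for all $v\in V$.
\item A morphism $j$ with target $M$ is {\bf coinvariant} if $\delta_f\circ j=\eta\oo j$ for all $f\in F$.
\end{compactenum}
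\end{definition}

Applying all actions or all coactions in succession gives morphisms $\rhd_V:H^{\oo V}\oo M\to M$ and $\delta_F:M\to H^{\oo F}\oo M$. Whenever we speak of biinvariants, we assume that $\mac$ has equalisers and coequalisers and that the image in the next definition exists. This is the purpose of the (co)completeness hypothesis in \cite{HM}, and we make no other use of it.

\begin{definition}\label{def:biinv} \cite[Def.~2.11, 2.13]{HM}
Let $\pi:M\to M^H$ be the coequaliser of $\rhd_V$ and $\epsilon^{\oo V}\oo 1_M$, and let $\iota:M^{coH}\to M$ be the equaliser of $\delta_F$ and $\eta^{\oo F}\oo 1_M$. The {\bf biinvariants} $M_{inv}$ are the image of $\pi\iota$. That is, $\pi\iota=IP$ for a monomorphism $I:M_{inv}\to M^H$ that factors through every monomorphism into $M^H$ through which $\pi\iota$ factors.
\end{definition}

An invariant morphism coequalises $\rhd_V$ and $\epsilon^{\oo V}\oo 1_M$, as one sees by removing the actions one at a time. The converse follows by inserting $\eta$ into all but one factor of $H^{\oo V}$. Hence the invariant morphisms are exactly those that factor through $\pi$. Dually, the coinvariant morphisms are those that factor through $\iota$.

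The morphism $P$ is an epimorphism. Indeed, if $rP=sP$ and $n$ is the equaliser of $r$ and $s$, then $\pi\iota$ factors through the monomorphism $In$. So does $I$, hence $n$ has a right inverse and $r=s$.

\begin{definition}\label{def:equiv} Let $M$ and $M'$ be systems over $H$.
\begin{compactenum}
\item A morphism $\Phi:M\to M'$ in $\mac$ {\bf respects invariance} if $p'\Phi$ is invariant for every invariant $p'$. It {\bf respects coinvariance} if $\Phi j$ is coinvariant for every coinvariant $j$.
\item An {\bf equivalence} is a pair of morphisms $\Phi:M\to M'$ and $\Psi:M'\to M$ that both respect invariance and coinvariance and satisfy, for all invariant $p,p'$ and coinvariant $j,j'$,
\begin{align}\label{eq:equiv}
p\,\Psi\Phi\, j=pj,\qquad p'\,\Phi\Psi\, j'=p'j'.
\end{align}
\end{compactenum}
\end{definition}

Equivalences compose. If $(\Phi',\Psi')$ is an equivalence between $M'$ and $M''$, then $(p\Psi)\Psi'\Phi'(\Phi j)=p\Psi\Phi j=pj$, and likewise in the other direction. The definition is also self-dual. Read in $\mac^{op}$, a system over $H$ is a system over $H^*$, the {\bf dual system}, and invariance and coinvariance change places.

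The following lemma is an abstract version of the argument that ends the proof of \cite[Prop.~5.15]{HM}.

\begin{lemma}\label{lem:image} Equivalent systems have isomorphic biinvariants.
\end{lemma}

\begin{proof}
The universal properties give morphisms $q,q',k$ with $q\pi=\pi'\Phi$, $q'\pi'=\pi\Psi$ and $\iota k=\Psi\iota'$. By \eqref{eq:equiv},
$$
q'qIP=\pi\Psi\Phi\iota=IP,\qquad qIPk=\pi'\Phi\Psi\iota'=\pi'\iota'.
$$
As $P$ is an epimorphism, the first identity gives $q'qI=I$, so $qI$ is a monomorphism. By the second, $\pi'\iota'$ factors through $qI$, so $I'=qIu$ for some $u:M'_{inv}\to M_{inv}$. By symmetry, $I=q'I'u'$ for some $u':M_{inv}\to M'_{inv}$. Then $I=q'qIuu'=Iuu'$, so $uu'$ is the identity. By symmetry, so is $u'u$.
\end{proof}

\section{Ribbon graphs and surfaces}
\label{sec:ribbon}

A {\bf ribbon graph} $\Gamma$ is a finite directed graph in which the edge ends at every vertex are cyclically ordered. For an edge end $d$ we write $\bar d$ for the other end of its edge and $\sigma(d)$ for its successor at its vertex. We set
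$$
\rho(d)=\sigma(\bar d),\qquad\text{so that}\qquad \sigma(d)=\rho(\bar d).
$$
A face is a closed path that, on arriving at an edge end $d$, leaves through $\sigma^{-1}(d)$. It next arrives at $\rho^{-1}(d)$. Recording the ends at which it arrives from right to left identifies the faces with the cycles of $\rho$.

We regard the cycles of $\sigma$ and $\rho$ as cyclic words in the edge ends and call them {\bf vertex words} and {\bf face words}. An isolated vertex contributes one empty word of each kind. Capital letters stand for possibly empty words, and parentheses indicate cyclic words. A {\bf cilium} is a choice of linear representative of a vertex or face word, and $\Gamma$ is {\bf ciliated} if all of these choices have been made. The {\bf dual graph} $\Gamma^*$ has the same edges, with the same starting and target ends, but with vertex words and face words exchanged.

Gluing a disc into each face gives a closed oriented surface $\Sigma_\Gamma$. Its components correspond to those of $\Gamma$, and a component with vertices $V$, edges $E$ and faces $F$ has the genus $g$ given by $|V|-|E|+|F|=2-2g$.

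\begin{definition}\label{def:moves} Let $a$ be an edge end of $\Gamma$.
\begin{compactenum}
\item Suppose that $b=\sigma(\bar a)\notin\{a,\bar a\}$. {\bf Sliding $b$ along $a$} removes $b$ from its place after $\bar a$ in the vertex words and inserts it directly before $a$.
\item If $\sigma(a)=a$, we call $a$ a {\bf leaf}. {\bf Deleting} it replaces the vertex words $(a)$, $(\bar aY)$ by $(Y)$.
\item If $\sigma(\bar a)=a$, we call $a$ an {\bf isolated loop}. {\bf Deleting} it replaces the vertex word $(\bar aaZ)$ by $(Z)$.
\end{compactenum}
\end{definition}

\begin{lemma}\label{lem:dualmoves} $\quad$
\begin{compactenum}
\item If sliding $b$ along $a$ turns $\Gamma$ into $\Gamma'$, then sliding $a$ along $b$ turns $\Gamma'^*$ into $\Gamma^*$.
\item Deleting a leaf $a$ turns $\Gamma$ into $\Gamma'$ iff deleting an isolated loop $a$ turns $\Gamma^*$ into $\Gamma'^*$.
\item All three transformations preserve the components and their genera.
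\end{compactenum}
\end{lemma}

\begin{proof}
1.~Write $t_{c,d}$ for the transposition of $c$ and $d$. The slide is given by $\sigma'=t_{a,b}\circ\sigma\circ t_{\bar a,b}$, where the right transposition cuts $b$ out of its cycle and the left one inserts it before $a$. Precomposing with $d\mapsto\bar d$ gives $\rho'=t_{a,b}\circ\rho\circ t_{a,\bar b}$. Hence $\rho=t_{b,a}\circ\rho'\circ t_{\bar b,a}$, and $\rho'(\bar b)=\sigma'(b)=a$.

2.~The condition $\sigma(a)=a$ reads $\rho(\bar a)=a$. The face at a leaf runs along its edge and straight back, and deleting the leaf changes its word from $(\bar aaZ)$ to $(Z)$. The other faces are unchanged.

3.~The components are clearly preserved. A slide preserves $|V|$ and $|E|$, and by 1.~also $|F|$. By 2., a deletion lowers $|E|$ and exactly one of $|V|$, $|F|$ by one.
\end{proof}

We call a word $ab\bar a\bar b$ a {\bf handle}. A {\bf standard graph} is a ribbon graph with one vertex whose word is a product $a_1b_1\bar a_1\bar b_1\cdots a_gb_g\bar a_g\bar b_g$ of $g\geq 0$ handles. Its only face is $(a_1\bar b_1\bar a_1b_1\cdots a_g\bar b_g\bar a_gb_g)$, so its genus is $g$. The next proof is the classical normal form argument for surfaces \cite{Br}, compare \cite[Sec.~4.8.6]{CDM} and \cite[Prop.~3.5]{HM}.

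\begin{proposition}\label{prop:standard} The transformations in Definition \ref{def:moves} reduce each component of a ribbon graph to a standard graph of the same genus.
\end{proposition}

\begin{proof}
If the ends of an edge lie at distinct vertices $(\bar aX)$ and $(aY)$, slide the letters of $X$ along $a$ and delete the resulting leaf $\bar a$. Repeat this until the component has one vertex.

Now sliding the letters of $X$ along $d$ turns a vertex word $(\bar d\,XY\,d\,Z)$ into $(\bar d\,YX\,d\,Z)$. So we may rotate the word that runs from either end of an edge to the other. Write the vertex word as $(NU)$, where $N$ is a product of handles, initially empty. It suffices to shorten $U$ whenever it is non-empty.

Let $\bar a$ be the first letter of $U$ whose partner $a$ occurs earlier in $U$. If $a$ directly precedes $\bar a$, delete this isolated loop. Otherwise, the letter $b$ directly before $\bar a$ has its partner after $\bar a$, and $U=A\,a\,B\,b\bar a\,C\,\bar b\,D$. Rotating the words from $\bar a$ to $a$, from $b$ to $\bar b$, from $a$ to $\bar a$ and from $\bar b$ to $b$ gives
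\begin{align*}
(NA\,a\,B\,b\bar a\,C\,\bar b\,D)&\to(N\,a\,B\,b\bar a\,AC\,\bar b\,D)\to(N\,a\,B\,b\,AC\,\bar a\bar b\,D)\\
&\to(N\,a\,ACB\,b\bar a\bar b\,D)\to(N\,ab\bar a\bar b\,ACBD).
\end{align*}
This adds a handle to $N$ and shortens $U$. The genus is preserved by Lemma \ref{lem:dualmoves}.
\end{proof}

\section{(Co)modules from ribbon graphs and their duals}
\label{sec:model}

Let $\Gamma$ be a ciliated ribbon graph and $M_\Gamma=H^{\oo E}$, with one factor for each edge. For an edge with target end $a$ and starting end $\bar a$, define two actions and two coactions on its factor by
\begin{align}\label{eq:edge}
h\rhd_ax=hx,\qquad h\rhd_{\bar a}x=xS(h),\qquad \delta_a(x)=\low x1\oo\low x2,\qquad \delta_{\bar a}(x)=S(\low x2)\oo\low x1,
\end{align}
and extend them to $M_\Gamma$ by the identity on the other factors. The actions for distinct edge ends commute, since they affect different factors or multiply on different sides. For words with distinct letters put
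\begin{align}\label{eq:word}
\rhd_{XY}=\rhd_X\circ(1_H\oo\rhd_Y)\circ(\Delta\oo 1_{M_\Gamma}),\qquad
\delta_{XY}=(m\oo 1_{M_\Gamma})\circ(1_H\oo\delta_Y)\circ\delta_X,
\end{align}
with $\rhd_\emptyset=\epsilon\oo 1_{M_\Gamma}$ and $\delta_\emptyset=\eta\oo 1_{M_\Gamma}$ for the empty word. This is consistent by (co)associativity and (co)unitality. Each $\rhd_W$ is a module structure, as it is the diagonal of commuting ones. Dually, each $\delta_W$ is a comodule structure.

\begin{definition}\label{def:protected} \cite[Def.~4.1, 4.3, 4.8]{HM}\footnote{We follow these definitions and \cite[Ex.~4.4]{HM} for the order of the factors in a face coaction. In \cite[Ex.~4.6]{HM} they are listed in the opposite order.}
The {\bf system of $\Gamma$} is $M_\Gamma$ with the actions $\rhd_W$ for all vertex words $W$ and the coactions $\delta_W$ for all face words $W$. Its biinvariants are the {\bf protected object} of $H$ and $\Gamma$.
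\end{definition}

Reversing all arrows exchanges the formulas for $\rhd$ and $\delta$ in \eqref{eq:edge} and in \eqref{eq:word}. This proves

\begin{lemma}\label{lem:duality} The system of $\Gamma^*$ over $H^*$ in $\mac^{op}$ is the dual of the system of $\Gamma$ over $H$ in $\mac$.
\end{lemma}

We say that a morphism $\Phi:M_\Gamma\to M_{\Gamma'}$ {\bf carries} a word $W$ to a word $W'$ if
$$
\Phi(h\rhd_Wz)=h\rhd_{W'}\Phi(z).
$$
If $\Phi$ carries $X$ to $X'$ and $Y$ to $Y'$, then it carries $XY$ to $X'Y'$ by \eqref{eq:word}. If it carries every vertex word of $\Gamma$ to a vertex word of $\Gamma'$ or to the empty word, then it respects invariance, as one sees by applying an invariant $p'$ to the displayed identity.

\section{Graph independence}
\label{sec:indep}

The three lemmas of this section hold in every symmetric monoidal category. We may therefore apply any part of their proofs to $H^*$ and the dual graphs, and translate the result by Lemma \ref{lem:duality}. This is what ``by duality'' means below.

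\subsection{Cilia and edge orientations}

\begin{lemma}\label{lem:cilia} The invariant and coinvariant morphisms of $M_\Gamma$ do not depend on the cilia. Reversing an edge gives an equivalent system.
\end{lemma}

\begin{proof}
1.~Let $dY$ be a vertex word with first letter $d$. As $\rhd_d$ and $\rhd_Y$ commute, \eqref{eq:antipode} gives
$$
\low h2\rhd_{dY}\big(S(\low h1)\low h3\rhd_dz\big)=\low h3\rhd_Y\big(\low h2S(\low h1)\low h4\rhd_dz\big)=h\rhd_{Yd}z.
$$
If $p\circ\rhd_{dY}=\epsilon\oo p$, it follows that $p(h\rhd_{Yd}z)=p(S(\low h1)\low h2\rhd_dz)=\epsilon(h)p(z)$. Repeating this leads from any cilium at the vertex to any other. The claim for faces follows by duality.

2.~Apply $S$ to the factor of the reversed edge. This morphism is its own inverse. It carries each letter to itself, since $S(hx)=S(x)S(h)$ and $S(xS(h))=hS(x)$. So it respects invariance in both directions, and coinvariance by duality.
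\end{proof}

From now on we choose cilia and edge orientations as convenient.

\subsection{Edge slides}

The morphism $T$ in the next proof was introduced in \cite[Def.~6.1]{MV}, and its compatibility with the (co)actions is the subject of \cite[Prop.~6.2]{MV}. With duality, three identities suffice.

\begin{lemma}\label{lem:slide} If $\Gamma'$ arises from $\Gamma$ by sliding $b$ along $a$, then $M_\Gamma$ and $M_{\Gamma'}$ are equivalent.
\end{lemma}

\begin{proof}
Take $a$ and $b$ to be target ends and put $T=\rhd_b\circ\delta_a:M_\Gamma\to M_{\Gamma'}$. It affects only the factors $x$ of $a$ and $y$ of $b$, and it is invertible by \eqref{eq:antipode}:
$$
T(x\oo y)=\low x2\oo\low x1y,\qquad T^{-1}(x\oo y)=\low x2\oo S(\low x1)y.
$$

1.~The morphism $T$ carries $a$ to $ba$, $\bar ab$ to $\bar a$, and $\bar b$ to $\bar b$, because
\begin{align*}
T(hx\oo y)&=\low h2\low x2\oo\low h1\low x1y=h\rhd_{ba}T(x\oo y),\\
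T(xS(\low h1)\oo\low h2y)&=\low x2S(\low h1)\oo\low x1S(\low h2)\low h3y=h\rhd_{\bar a}T(x\oo y),\\
T(x\oo yS(h))&=\low x2\oo\low x1yS(h)=h\rhd_{\bar b}T(x\oo y).
\end{align*}
It carries the ends of all other edges to themselves. If the cilium is not placed between $\bar a$ and $b$, these substitutions turn the vertex words of $\Gamma$ into those of $\Gamma'$. So $T$ carries the former to the latter, $T^{-1}$ carries them back, and both respect invariance.

2.~Read in $\mac^{op}$, the morphism $T$ goes from $M_{\Gamma'^*}$ to $M_{\Gamma^*}$ and is the coaction of $H^*$ for $b$ followed by its action for $a$. By Lemma \ref{lem:dualmoves}, this is the morphism for sliding $a$ along $b$ in $\Gamma'^*$. By 1.~and duality, $T$ and $T^{-1}$ respect coinvariance. Hence $(T,T^{-1})$ is an equivalence.
\end{proof}

\subsection{Deleting leaves and isolated loops}

\begin{lemma}\label{lem:delete} If $\Gamma'$ arises from $\Gamma$ by deleting a leaf or an isolated loop $a$, then $M_\Gamma$ and $M_{\Gamma'}$ are equivalent.
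\end{lemma}

\begin{proof}
Take $a$ to be a target end and write $M_\Gamma=H\oo M_{\Gamma'}$. Define $\epsilon_a:M_\Gamma\to M_{\Gamma'}$ and $\eta_a:M_{\Gamma'}\to M_\Gamma$ by $\epsilon_a(x\oo z)=\epsilon(x)z$ and $\eta_a(z)=1\oo z$. Then $\epsilon_a\eta_a$ is the identity, and both morphisms carry every letter other than $a,\bar a$ to itself.

1.~The morphism $\epsilon_a$ carries $a$ and $\bar a$ to the empty word. So it carries each vertex word $W$ of $\Gamma$ to the word $W'$ obtained by erasing these letters, and it respects invariance.

2.~Let $a$ be an isolated loop. As $h\rhd_{\bar aa}(1\oo z)=\low h2S(\low h1)\oo z=\epsilon(h)\,1\oo z$, the morphism $\eta_a$ carries the empty word to $\bar aa$. So it carries the vertex word $Z$ of Definition \ref{def:moves} to $\bar aaZ$, and it respects invariance.

3.~Let $a$ be a leaf and $p$ an invariant morphism on $M_\Gamma$. Invariance at the vertex $(a)$ gives $p(x\oo z)=p(x\rhd_a(1\oo z))=\epsilon(x)p(1\oo z)$, that is,
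\begin{align}\label{eq:leaf}
p\,\eta_a\epsilon_a=p.
\end{align}
Every vertex word of $\Gamma'$ is of the form $W'$ as in 1., and
$$
p\eta_a(h\rhd_{W'}z)=p\eta_a\epsilon_a(h\rhd_W\eta_a(z))=p(h\rhd_W\eta_a(z))=\epsilon(h)\,p\eta_a(z).
$$
So $\eta_a$ respects invariance in this case as well.

4.~Duality exchanges $\epsilon_a$ with $\eta_a$ and, by Lemma \ref{lem:dualmoves}, leaves with isolated loops. By 1.~to 3., both morphisms therefore respect coinvariance in both cases. For an isolated loop, the dual of \eqref{eq:leaf} states that $\eta_a\epsilon_aj=j$ for every coinvariant $j$. Thus $p\,\eta_a\epsilon_a\,j=pj$ in both cases, and $(\epsilon_a,\eta_a)$ is an equivalence.
\end{proof}

\subsection{Protected objects}

\begin{theorem}\label{th:main} Let $H$ be an involutive Hopf monoid in a complete and finitely cocomplete symmetric monoidal category, and let $\Gamma$, $\Gamma'$ be ciliated ribbon graphs with homeomorphic surfaces. Then their systems are equivalent and their protected objects are isomorphic.
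\end{theorem}

\begin{proof}
Homeomorphic surfaces have the same number of components of each genus. By Proposition \ref{prop:standard}, the two graphs therefore reduce to disjoint unions of standard graphs that agree up to cilia, edge orientations and the names of the edges. Renaming edges only permutes tensor factors. Every other step gives an equivalence by Lemmas \ref{lem:cilia}, \ref{lem:slide} and \ref{lem:delete}, which apply to the whole graph whether or not it is connected. Composing these equivalences shows that $M_\Gamma$ and $M_{\Gamma'}$ are equivalent, and Lemma \ref{lem:image} gives the isomorphism of protected objects.
\end{proof}

\begin{remark} The equivalence of $M_\Gamma$ and $M_{\Gamma'}$ holds in any symmetric monoidal category. By the dual of Lemma \ref{lem:image}, the coimage of $\pi\iota$ is also an invariant of the surface, provided that it exists and that $\mac$ has equalisers and coequalisers.
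\end{remark}

\begin{example} Let $H$ be a group, viewed as a Hopf monoid in $\mathrm{Set}$, and consider the two graphs with one edge on the sphere. If the edge has distinct endpoints, then $M^{coH}=H$ and $M^H$ is a point. If it is a loop, then $M^{coH}$ is a point and $M^H$ is the set of conjugacy classes of $H$. So an equivalence need not preserve $M^{coH}$ or $M^H$, although the protected object is a point in both cases.
\end{example}

\begin{thebibliography}{BMCA}
\setlength{\itemsep}{-1pt}

\bibitem[Br]{Br} H.~R.~Brahana, Systems of circuits on two-dimensional manifolds, Ann.~of Math.~23 (1921), 144--168.

\bibitem[BCKA]{BCKA} O.~Buerschaper, M.~Christandl, L.~Kong, M.~Aguado, Electric-magnetic duality of lattice systems with topological order, Nucl.~Phys.~B 876 (2013), 619--636, arXiv:1006.5823.

\bibitem[BMCA]{BMCA} O.~Buerschaper, J.~M.~Mombelli, M.~Christandl, M.~Aguado, A hierarchy of topological tensor network states, J.~Math.~Phys.~54 (2013), 012201.

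\bibitem[CDM]{CDM} S.~Chmutov, S.~Duzhin, J.~Mostovoy, Introduction to Vassiliev Knot Invariants, Cambridge University Press, 2012.

\bibitem[Gr]{Gr} M.~Grandis, On the monad of proper factorisation systems in categories, J.~Pure Appl.~Algebra 171 (2002), 17--26, arXiv:math/0101154.

\bibitem[HK]{HK} S.~Halbig, U.~Kr\"ahmer, A non-semisimple Kitaev lattice model, arXiv:2506.09249.

\bibitem[HM]{HM} A.-K.~Hirmer, C.~Meusburger, Categorical generalisations of quantum double models, Theory Appl.~Categ.~41 (2024), 1293--1351. Statement numbers refer to the version of June 2023, arXiv:2306.05950.

\bibitem[Ki]{Ki} A.~Kitaev, Fault-tolerant quantum computation by anyons, Ann.~Physics 303 (2003), 2--30.

\bibitem[LZ]{LZ} S.~Lando, A.~Zvonkin, Graphs on Surfaces and Their Applications, Springer, 2004.

\bibitem[MV]{MV} C.~Meusburger, T.~Vo\ss, Mapping class group actions from Hopf monoids and ribbon graphs, Quantum Topol.~12 (2021), 507--591, arXiv:2002.04089.

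\bibitem[Sz]{Sz} K.~Szlach\'anyi, Oriented closed polyhedral maps and the Kitaev model, SIGMA 20 (2024), 048, arXiv:2302.08027.

\end{thebibliography}

\end{document}
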